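\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{setting}[theorem]{Setting}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title[Strong approximation of stochastic point vortices]{On the optimal strong approximation rate\\ for stochastic point vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H35, 60H10, 65C30, 76M23}
\keywords{Point vortices, strong convergence rate, lower error bound, perturbation of stochastic differential equations, non-globally monotone coefficients, Lyapunov exponent}

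\begin{document}

\begin{abstract}
We determine the optimal strong approximation rate for the stochastic point vortex system, the particle system behind the random vortex method for the two-dimensional Navier--Stokes equations. Its noise is additive and non-degenerate, its drift is divergence-free, and its transition densities obey two-sided Gaussian bounds. Nevertheless, the smallest $L^p$-error that can be achieved with $N$ evaluations of the driving Brownian motion is of exact order $(\log N)^{-1/(2p)}$. A stopped Euler scheme attains this order. Neither adaptivity nor exact iterated integrals of any fixed order improve it. The $L^p$-modulus of continuity in the initial value is of exact order $(\log(1/\eps))^{-1/(2p)}$. These results hold for every viscosity, time horizon and initial configuration, and for any number of vortices of arbitrary signs, provided that some pair has non-zero total circulation.
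\end{abstract}

\maketitle

\section{Introduction}

The relative position $z_t\in\C\setminus\{0\}$ of two point vortices with total circulation $2\pi\Gamma$ in an ideal planar fluid satisfies
\begin{equation}\label{eq:det}
\tfrac{d}{dt}z_t=\Gamma K(z_t),\qquad K(z)=\frac{\ii z}{|z|^2}=\frac{\ii}{\bar z},
\qquad\text{so that}\qquad z_t=z_0\exp\big(\ii\Gamma t|z_0|^{-2}\big).
\end{equation}
This flow is a shear. Perturbations grow at most linearly in time, and classical numerical methods converge with their classical orders. Viscosity is modelled by adding an independent Brownian motion to each vortex. This leads to the stochastic differential equation (SDE)~\eqref{eq:SDE} below, which underlies the random vortex method of Chorin~\cite{Chorin}; see also Marchioro \& Pulvirenti~\cite{MP}. Takanobu~\cite{Takanobu} (for vortices of one sign) and Osada~\cite{Osada85} proved that it is globally well-posed.

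The drift of this SDE is not globally monotone. For such equations, the perturbation theory of Hutzenthaler \& Jentzen~\cite{HJ} and the It\^o--Alekseev--Gr\"obner formula of Hudde et al.~\cite{HHJM} (see also Dause et al.~\cite{DFJS}) are designed to produce strong convergence rates from exponential moments of the solution or from moments of the derivative of the flow. This raises the question of which equations from applications admit polynomial rates at all, and what the best rate is when they do not. In this article we answer this question for point vortices. Informally, the noise keeps turning perturbations away from the neutral direction of the shear. They then grow exponentially in the angle through which two vortices have turned around each other, and this angle has a very heavy tail.

To state the result we need a class of numerical methods. Let $W=(W^1,\dots,W^{2n})$ be a standard Brownian motion, let $W^0_t=t$, and for $q\in\N$ let
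\[
\mathbf I^q_t=\Big(\int_{0<t_1<\dots<t_k<t}\circ\, dW^{\alpha_1}_{t_1}\cdots\circ dW^{\alpha_k}_{t_k}\Big)_{1\le k\le q,\ \alpha\in\{0,\dots,2n\}^k}.
\]
A \emph{method} evaluates the continuous process $\mathbf I^q$ at finitely many times in $[0,T]$, one after the other, and then returns a point of $\C^n$. Each evaluation time, the decision to stop, and the output are measurable functions of the previous observations and of a random seed independent of $W$. We denote by $\mathbb A_{N,q}$ the set of outputs of methods whose expected number of evaluations is at most $N$. Iterated It\^o and Stratonovich integrals of length at most $q$ over $[s,t]$ are polynomials in $\mathbf I^q_s$ and $\mathbf I^q_t$. Hence these classes contain the Euler, Milstein and stochastic Taylor schemes, with any taming, regularization or step size control.

\begin{theorem}[Optimal rates for stochastic point vortices]\label{thm:main}
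Let $n\ge2$, $q\in\N$, $T,\sigma\in(0,\infty)$, $p\in[1,\infty)$, $\gamma_1,\dots,\gamma_n\in\R$, assume that $\gamma_i+\gamma_j\ne0$ for some $i\ne j$, let $O=\{v\in\C^n\colon v_i\neq v_j\text{ for all }i\ne j\}$, let $b\colon O\to\C^n$ satisfy $b_i(v)=\sum_{j\ne i}\gamma_jK(v_i-v_j)$, let $W$ be a standard Brownian motion in $\C^n=\R^{2n}$, for $v\in O$ let $X^v$ be the $O$-valued solution of
\begin{equation}\label{eq:SDE}
X^v_t=v+\int_0^tb(X^v_s)\,ds+\sigma W_t,\qquad t\ge0,
\end{equation}
and let $x\in O$. Then there exist $c,C,\eta,\eps_0\in(0,\infty)$ with the following properties.
\begin{enumerate}[(i)]
\item For all integers $N\ge2$ and all $\widehat X\in\mathbb A_{N,q}$,
\[
\P\big(|X^x_T-\widehat X|\ge\eta\big)\ge\frac{c}{\sqrt{\log N}}.
\]
\item For all integers $N\ge2$, the stopped Euler scheme $\mathcal Y^N$ with $N$ equidistant steps, defined in~\eqref{eq:Euler}, satisfies
\[
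\E\Big[\sup_{t\in[0,T]}|X^x_t-\mathcal Y^N_t|^p\Big]\le\frac{C}{\sqrt{\log N}}.
\]
\item For all $\eps\in(0,\eps_0]$,
\begin{align*}
\sup_{|x'-x|\le\eps}\P\big(|X^{x'}_T-X^x_T|\ge\eta\big)&\ge\frac{c}{\sqrt{\log(1/\eps)}},\\
\sup_{|x'-x|\le\eps}\E\Big[\sup_{t\in[0,T]}|X^{x'}_t-X^x_t|^p\Big]&\le\frac{C}{\sqrt{\log(1/\eps)}}.
\end{align*}
\end{enumerate}
In particular, $\inf_{\widehat X\in\mathbb A_{N,q}}\|X^x_T-\widehat X\|_{L^p(\P)}$ is bounded above and below by positive multiples of $(\log N)^{-1/(2p)}$.
\end{theorem}

Theorem~\ref{thm:main} is the combination of Theorems~\ref{thm:upper} and~\ref{thm:lower}. For $n\ge3$ the hypothesis on the circulations only says that they are not all zero. For $n=2$ it excludes $\gamma_1=-\gamma_2$, where the relative position is a Brownian motion and~\eqref{eq:SDE} reduces to a quadrature. The theorem relates to the literature as follows.

\begin{enumerate}[(i)]
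\item \emph{Slow convergence.} SDEs without polynomial convergence rates were found by Hairer et al.~\cite{HHJ} for the Euler scheme, by Jentzen et al.~\cite{JMY} and Gerencs\'er et al.~\cite{GJS} for all non-adaptive methods, and by Yaroslavtseva~\cite{Yar} and Qiao et al.~\cite{QLC} for adaptive methods. In these works the coefficients are constructed for the purpose, and the noise is not uniformly non-degenerate. For the Cox--Ingersoll--Ross model, Hefter \& Jentzen~\cite{HefterJentzen} showed that the order on equidistant grids can be arbitrarily small, but it remains positive~\cite{HefterHerzwurm}. Theorem~\ref{thm:main} gives matching logarithmic bounds for a classical physical model with diffusion matrix $\sigma\,\mathrm{Id}$.

\item \emph{Regularization by noise.} For non-degenerate additive noise and drift in $L^r(\R^2)$ with $r>2$, the solution is H\"older continuous in the initial value (Fedrizzi \& Flandoli~\cite{FF}), and tamed Euler schemes converge at polynomial strong rates (L\^e \& Ling~\cite{LeLing}). The kernel $K$ lies in weak $L^2(\R^2)$. The case $n=2$ of Theorem~\ref{thm:main} shows that H\"older continuity in $L^p(\P)$ and polynomial rates both fail at this endpoint, however small the drift is. Here the noise is the cause of the instability. If $\sigma=0$ and all $\gamma_j$ are positive, then conservation of the energy and of the moment of inertia keeps the vortices uniformly apart, and the flow is smooth on $O$.

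\item \emph{Perturbation theory.} Jentzen et al.~\cite{JKMY} constructed SDEs with degenerate additive noise which are not locally H\"older continuous in the initial value. Item~(iii) of Theorem~\ref{thm:main} identifies the exact modulus of continuity for~\eqref{eq:SDE}. It also marks a limit of the approach of~\cite{HHJM}. The It\^o--Alekseev--Gr\"obner formula applies to smooth truncations of~\eqref{eq:SDE}. By item~(iii) and Fatou's lemma, however, not even the first moments of their derivative flows stay locally bounded as the truncation is removed.

\item \emph{The random vortex method.} Convergence to the Navier--Stokes equations as $n\to\infty$ is due to Goodman~\cite{Goodman} and Long~\cite{Long} for regularized kernels. For the singular kernel see Fournier et al.~\cite{FHM} and Jabin \& Wang~\cite{JW}. Theorem~\ref{thm:main} concerns trajectories for fixed $n$, and its constants depend on $n$. It does not conflict with these results, and it says nothing about weak errors.
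\end{enumerate}
The class $\mathbb A_{N,q}$ does not contain methods based on other functionals of $W$, such as Fourier coefficients. We do not treat those.

The proof proceeds as follows. Let $R_t$ be the distance between two vortices. Their natural clock is $s_t=\int_0^tR_u^{-2}\,du$. In Section~\ref{sec:lin} we show that the linearized equation has a strictly positive Lyapunov exponent in this clock. A perturbation of size $\eps$ should therefore become visible once $s_T$ is of order $\log(1/\eps)$. As for planar Brownian motion (cf.\ Spitzer~\cite{Spitzer}), the event $\{s_T>L\}$ has probability of order $L^{-1/2}$. The upper bounds in Section~\ref{sec:upper} follow from this tail estimate and Gronwall's inequality.

The lower bounds in Section~\ref{sec:lower} require more. The perturbation has to grow on a rare event, the other vortices must not cancel it, and it has to survive, beyond the range of the linearization, while the pair returns to a macroscopic distance. We handle these points with a barrier estimate for two solutions, Lemma~\ref{lem:barrier}, which we use with two different random barriers. To pass from initial values to numerical methods, we resample $W$ on one short interval that the method is unlikely to inspect. The appendix shows that this can be done so that $\mathbf I^q$ is unchanged outside the interval while the solution moves by a polynomially small amount.

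Several tools come from earlier work. The reduction to an angular diffusion goes back to Khasminskii~\cite{Khas}. Identity~\eqref{eq:Fisher} is an elementary instance of the Fisher information formula of Bedrossian et al.~\cite{BBP}. Negative powers of the distance, corrected by a function of the angle, were used for two-point motions by Baxendale \& Stroock~\cite{BS}. Lower error bounds by coupling of noise are due to M\"uller-Gronbach \& Yaroslavtseva~\cite{MGY}, with a local version by Ellinger~\cite{Ellinger}.

\subsection{Notation}
We identify $\C$ with $\R^2$ and write $|\cdot|$ for Euclidean norms. Throughout, $n,T,\sigma,\gamma_j,O,b,W$ and $X^v$ are as in Theorem~\ref{thm:main}. For $v\in\C^n$ let
\[
\mathsf d(v)=\min_{i<j}|v_i-v_j|,\qquad Q(v)=\sum_{i<j}|v_i-v_j|^{-2}\in(0,\infty].
\]
Since $|K(z')-K(z)|=|z'-z|/(|z||z'|)$, there exists $L_0\ge1$, depending only on $n$ and the $\gamma_j$, such that for all $v\in O$ and all $v'$ with $|v'-v|\le\mathsf d(v)/4$,
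\begin{equation}\label{eq:Lip}
|b(v)|\le \frac{L_0}{\mathsf d(v)},\qquad |b(v')-b(v)|\le L_0Q(v)|v'-v|,\qquad Q(v')\ge\tfrac14Q(v).
\end{equation}
The letters $c$ and $C$ denote positive constants which may change from line to line and never depend on $N$ or $\eps$. Equation~\eqref{eq:SDE} is solved path by path, and $b$ is smooth on $O$. Thus the maximal solution is unique and is a measurable function of $(v,W)$. In particular, two solutions driven by the same $W$ can be restarted together at a stopping time. We refer to this as the strong Markov property.

\section{The growth of perturbations in the linearized case}\label{sec:lin}

Let $B$ be a standard planar Brownian motion, let $dZ=\Gamma K(Z)\,dt+dB$, and let $ds=|Z|^{-2}dt$. A solution $\xi\neq0$ of the linearized equation satisfies $d\xi=-\ii\Gamma\bar\xi\bar Z^{-2}dt$. With $\varphi=\arg Z-\arg\xi$, It\^o's formula gives
\[
d\log|\xi|=\Gamma\sin(2\varphi)\,ds,\qquad d\varphi=\Gamma\big(1+\cos(2\varphi)\big)\,ds+\operatorname{Im}(dB/Z).
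\]
The next proposition provides $\lambda>0$ and a bounded function $u$ for which $\log|\xi|+u(\varphi)-\lambda s$ is a local martingale. It is the source of the instability in Theorem~\ref{thm:main}.

\begin{prop}[Positivity of the Lyapunov exponent]\label{prop:lyap}
Let $\Gamma\in\R\setminus\{0\}$. Then there exist $\lambda>0$ and a smooth $\pi$-periodic function $u\colon\R\to[0,\infty)$ such that
\begin{equation}\label{eq:Poisson}
\tfrac12u''(\varphi)+\Gamma\big(1+\cos(2\varphi)\big)u'(\varphi)+\Gamma\sin(2\varphi)=\lambda,\qquad\varphi\in\R.
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:lyap}]
Let $g(\varphi)=\Gamma(1+\cos(2\varphi))$, so that $\Gamma\sin(2\varphi)=-\frac12g'(\varphi)$. The elliptic operator $\frac12\partial^2+g\partial$ on the circle $\R/\pi\mathbb Z$ has a unique invariant probability density $f$. It is smooth and positive, and $\frac12f''=(gf)'$. Put $\lambda=-\frac12\int g'f$. By the Fredholm alternative,~\eqref{eq:Poisson} has a smooth periodic solution, which we make non-negative by adding a constant. Multiplying the equation for $f$ by $\log f$ and integrating by parts gives $-\frac12\int(f')^2/f=-\int gf'=\int g'f$. Hence
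\begin{equation}\label{eq:Fisher}
\lambda=\frac14\int_0^\pi\frac{(f')^2}{f}\,d\varphi.
\end{equation}
If $f$ were constant, its equation would give $g'=0$, that is, $\Gamma=0$. Therefore $\lambda>0$.
\end{proof}

\section{Upper bounds in the general case}\label{sec:upper}

We use the following Aronson estimate of Qian \& Xi~\cite[Theorem 2.1]{QX}. Let $A$ be a smooth skew-symmetric matrix field on $\R^{2n}$ which is bounded together with all its derivatives. Then the fundamental solution $p_t(v,v')$ associated with $\operatorname{div}((\frac{\sigma^2}2\mathrm{Id}+A)\nabla)$ satisfies for all $t>0$ that
\begin{equation}\label{eq:Aronson}
C^{-1}t^{-n}e^{-C|v-v'|^2/t}\le p_t(v,v')\le Ct^{-n}e^{-|v-v'|^2/(Ct)},
\end{equation}
where $C$ depends only on $n$, $\sigma$, and a bound for the BMO norm of $A$. For the vortex system, well-posedness and Gaussian bounds go back to Osada~\cite{Osada85,Osada87}. We derive them in the next lemma together with the tail estimates that we need.

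\begin{lemma}\label{lem:basic}
For every $v\in O$ the solution of~\eqref{eq:SDE} almost surely exists in $O$ for all times. Moreover:
\begin{enumerate}[(i)]
\item $X^v_t$ has a density which satisfies~\eqref{eq:Aronson}, with $C$ independent of $v$ and $t$.
\item For every $p\ge1$ there is $C$ such that $\E[\sup_{s\le t}|X^v_s-v|^p]\le Ct^{p/2}$ for all $v\in O$, $t>0$.
\item For every compact set $\mathcal K\subseteq O$ there is $C$ such that for all $v\in\mathcal K$ and $L\ge1$,
\[
\P\Big(\inf_{t\le T}\mathsf d(X^v_t)\le e^{-L}\Big)\le\frac CL,\qquad
\P\Big(\int_0^TQ(X^v_t)\,dt\ge L\Big)\le\frac C{\sqrt L}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
For $k\in\N$ let $\Theta_k\colon\R\to\R$ be smooth, $1$-Lipschitz, equal to the identity on $[-k,k]$, and constant on each component of $\R\setminus[-k-2,k+2]$. The function $g_k(z)=\Theta_k(\log|z|)$ is smooth and bounded with bounded derivatives. Its BMO norm is bounded uniformly in $k$, because $\log|z|$ is in BMO. Let $X^{(k)}$ solve~\eqref{eq:SDE} with $K=\nabla^\perp\log|\cdot|$ replaced by $\nabla^\perp g_k$. Its generator has the form required for~\eqref{eq:Aronson}, where $A$ is block diagonal and the $i$-th block has off-diagonal entries $\pm\sum_{j\ne i}\gamma_jg_k(v_i-v_j)$. So (i) holds for $X^{(k)}$, uniformly in $k$ and $v\in\C^n$. The Markov property and Kolmogorov's criterion then give (ii) for $X^{(k)}$.

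Next fix $i<j$ and let $Z=X^{(k)}_i-X^{(k)}_j$. Integrating out the other variables in~\eqref{eq:Aronson} shows that the density of $Z_t$ satisfies the two-dimensional version of~\eqref{eq:Aronson}, centred at $Z_0$. Let $f_L(z)=|z|^{-2}\mathbf 1_{\{e^{-L}\le|z|\le1\}}$. The upper bound gives for $v\in\mathcal K$ that
\begin{equation}\label{eq:occ-upper}
\E\int_0^{T+1}f_L(Z_t)\,dt\le C\int_\C f_L(z)\Big(1+\log^+\frac1{|z-Z_0|}\Big)dz\le CL,
\end{equation}
since $|Z_0|$ is bounded away from zero. Now consider any starting point with $|Z_0|\le e^{-L}$. Then $|z-Z_0|\le2|z|$ on the support of $f_L$. Integrating the lower bound over $t\in[|z|^2,1]$ gives
\begin{equation}\label{eq:occ-lower}
\E\int_0^1f_L(Z_t)\,dt\ge c\int_\C f_L(z)\log\frac1{|z|}\,dz=c\pi L^2.
\end{equation}
The strong Markov property,~\eqref{eq:occ-upper} and~\eqref{eq:occ-lower} yield $c\pi L^2\,\P(\inf_{t\le T}|Z_t|\le e^{-L})\le CL$ for $v\in\mathcal K$. This is the first bound in (iii) for $X^{(k)}$. If $\inf_{t\le T}|Z_t|>e^{-\sqrt L}$, then $|Z_t|^{-2}\le1+f_{\sqrt L}(Z_t)$ on $[0,T]$. Hence the second bound follows from the first,~\eqref{eq:occ-upper} and Markov's inequality.

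Finally, by (ii) and (iii), the probability that all mutual distances of $X^{(k)}$ stay in $(e^{-k},e^k)$ on $[0,T]$ tends to one as $k\to\infty$. On this event $X^v$ exists on $[0,T]$ and equals $X^{(k)}$. Since $T$ is arbitrary, $X^v$ is global, and all bounds pass to the limit.
\end{proof}

We now define the scheme. Fix $x\in O$ and $N\ge2$, and let $h=T/N$, $t_k=kh$. Put $\mathsf y_0=x$ and
\begin{equation}\label{eq:Euler}
\mathsf y_{k+1}=\mathsf y_k+hb(\mathsf y_k)+\sigma(W_{t_{k+1}}-W_{t_k})\quad(k<k_*),\qquad
\mathcal Y^N_t=\mathsf y_{\min\{\lfloor t/h\rfloor,k_*\}}.
\end{equation}
Here $k_*$ is the first $k\in\{0,\dots,N-1\}$ with
\[
\mathsf d(\mathsf y_k)<N^{-1/10}\qquad\text{or}\qquad L_0h\sum_{j=0}^kQ(\mathsf y_j)>\tfrac1{10}\log N,
\]
and $k_*=N$ if there is no such $k$. Note that $\mathcal Y^N_T\in\mathbb A_{N,1}$.

\begin{theorem}[Upper bounds]\label{thm:upper}
Let $x\in O$ and $p\ge1$. Then there exist $C,\eps_0>0$ such that for all $N\ge2$, $\eps\in(0,\eps_0]$, and $x'$ with $|x'-x|\le\eps$,
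\[
\E\Big[\sup_{t\le T}|X^x_t-\mathcal Y^N_t|^p\Big]\le\frac C{\sqrt{\log N}},\qquad
\E\Big[\sup_{t\le T}|X^{x'}_t-X^x_t|^p\Big]\le\frac C{\sqrt{\log(1/\eps)}}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $X=X^x$. By~\eqref{eq:Lip} we always have
\begin{equation}\label{eq:crude}
\sup_{t\le T}|\mathcal Y^N_t|\le|x|+L_0TN^{1/10}+\sigma\sup_{t\le T}|W_t|.
\end{equation}
So we may assume that $N$ is large. Let $\tau=t_{k_*}$, which is a stopping time. Let $\Omega_N$ be the event that $|W_t-W_{t_k}|\le N^{-2/5}$ for all $k<N$ and $t\in[t_k,t_{k+1}]$. The probability of $\Omega_N^c$ decays faster than every power of $N$. By~\eqref{eq:crude}, Lemma~\ref{lem:basic}(ii) and the Cauchy--Schwarz inequality, so does the contribution of $\Omega_N^c$ to the error.

For $k<k_*$ and $t\in[t_k,t_{k+1}]$ let $\bar{\mathsf y}_t=\mathsf y_k+(t-t_k)b(\mathsf y_k)+\sigma(W_t-W_{t_k})$ and $e_t=|X_t-\bar{\mathsf y}_t|$. On $\Omega_N$ we have $|\bar{\mathsf y}_t-\mathsf y_k|\le CN^{-2/5}$. As long as $t\le\tau$ and $e$ has not exceeded $N^{-1/5}$, we can therefore apply~\eqref{eq:Lip} and obtain
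\[
e_t\le\int_0^tL_0Q(\mathcal Y^N_s)\big(e_s+CN^{-2/5}\big)\,ds.
\]
Gronwall's inequality and the definition of $k_*$ give $e_t\le CN^{-2/5}N^{1/10}<N^{-1/5}$. By continuity,
\begin{equation}\label{eq:before}
\sup_{t\le\tau}|X_t-\mathcal Y^N_t|\le CN^{-3/10}\qquad\text{on }\Omega_N.
\end{equation}
Consider the event $\Omega_N\cap\{\tau<T\}$. If $\mathsf d(\mathsf y_{k_*})<N^{-1/10}$, then $\mathsf d(X_\tau)\le2N^{-1/10}$. Otherwise $hQ(\mathsf y_{k_*})\le CN^{-4/5}$, and~\eqref{eq:Lip} and~\eqref{eq:before} give $\int_0^\tau Q(X_t)\,dt\ge c\log N$. Lemma~\ref{lem:basic}(iii) thus shows that $\P(\tau<T)\le C/\sqrt{\log N}$. By the strong Markov property and Lemma~\ref{lem:basic}(ii),
\[
\E\Big[\sup_{\tau\le t\le T}|X_t-X_\tau|^p\Big]\le C\,\P(\tau<T).
\]
Since $\mathcal Y^N$ is constant on $[\tau,T]$, this and~\eqref{eq:before} prove the first estimate.

For the second estimate, let $\tau$ be the minimum of $T$ and the first time at which $\mathsf d(X_t)\le\eps^{1/4}$ or $L_0\int_0^tQ(X_s)\,ds\ge\frac12\log(1/\eps)$. For small $\eps$, inequality~\eqref{eq:Lip} and Gronwall's inequality give $|X^{x'}_t-X_t|\le\eps^{1/2}$ on $[0,\tau]$. Lemma~\ref{lem:basic}(iii) gives $\P(\tau<T)\le C/\sqrt{\log(1/\eps)}$. It remains to apply Lemma~\ref{lem:basic}(ii) to both solutions after time $\tau$.
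\end{proof}

\section{Lower bounds in the general case}\label{sec:lower}

Dividing $X$ by $\sqrt2\sigma$ replaces $\sigma$ by $1/\sqrt2$ and $\gamma_j$ by $\gamma_j/(2\sigma^2)$. After relabelling the vortices we may therefore work in the following setting, which is in force for the whole section.

\begin{setting}\label{setting}
Let $\sigma=1/\sqrt2$ and $\Gamma=\gamma_1+\gamma_2\ne0$, let $\lambda$ and $u$ be as in Proposition~\ref{prop:lyap}, and let $a\in(0,1]$ satisfy $a(4+\|u'\|_\infty^2)\le\lambda$. On $\C^n$ use the linear coordinates
\[
z=v_1-v_2\in\C,\qquad y=\Big(\frac{\gamma_1v_1+\gamma_2v_2}\Gamma,v_3,\dots,v_n\Big)\in\C^{n-1}.
\]
Let $e_*$ be the vector with $(z,y)=(1,0)$, fix $y_*\in\C^{n-1}$ with distinct components, and let $D_\rho=\{|z|\le\rho,\ |y-y_*|\le\rho\}$ for $\rho>0$. For two solutions $X=(Z,Y)$ and $X'=(Z',Y')$ driven by the same Brownian motion let
\[
\xi=Z'-Z,\qquad\chi=Y'-Y,\qquad R=|Z|,\qquad s_t=\int_0^tR_{t'}^{-2}\,dt'.
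\]
\end{setting}

We first derive the equations for these quantities. Since $K$ is odd, the interaction of the first two vortices cancels in the drift of $y$. Hence, for small $\rho_0\in(0,1]$, the drift has the form $(\Gamma K(z)+F(z,y),\,G(z,y))$ on $D_{\rho_0}\cap O$. Here $F$ and $G$ are smooth on a neighbourhood of $D_{\rho_0}$, and $F(0,y)=0$. Thus on $D_{\rho_0}$ the function $G$ is Lipschitz, and
\begin{equation}\label{eq:F}
|F(z,y)|\le C|z|,\qquad|F(z',y')-F(z,y)|\le C\big(|z'-z|+|z|\,|y'-y|\big).
\end{equation}
The martingale part $B$ of $Z$ is a standard planar Brownian motion. Define real local martingales by $d\beta^1+\ii\,d\beta^2=dB/Z$. Then $\langle\beta^1\rangle=\langle\beta^2\rangle=s$ and $\langle\beta^1,\beta^2\rangle=0$. While $X\in D_{\rho_0}$, a continuous branch of $\log Z$ satisfies
\[
d\log Z=\big(\ii\Gamma+O(R^2)\big)\,ds+d\beta^1+\ii\,d\beta^2 .
\]
In particular,
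\begin{equation}\label{eq:logR}
d\log R=\epsilon_1\,ds+d\beta^1,\qquad|\epsilon_1|\le CR^2.
\end{equation}
The processes $\xi$ and $\chi$ are continuously differentiable in time. As long as $\xi\ne0$, the angle $\varphi=\arg Z-\arg\xi$ and the process
\[
U=\log|\xi|+u(\varphi)
\]
are continuous semimartingales. We have $K(Z+\xi)-K(Z)=-\ii\bar\xi/(\bar Z(\bar Z+\bar\xi))$. Together with~\eqref{eq:F}, this shows that at all times with $X,X'\in D_{\rho_0}$ and $0<|\xi|\le R/2$,
\[
d\log\xi=\big(-\ii\Gamma e^{2\ii\varphi}+O(\mathcal E)\big)\,ds,\qquad\mathcal E=\frac{|\xi|}R+R^2+\frac{R^3|\chi|}{|\xi|}.
\]
At such times It\^o's formula and~\eqref{eq:Poisson} give
\begin{equation}\label{eq:U}
dU=(\lambda+\epsilon_2)\,ds+u'(\varphi)\,d\beta^2,\qquad|\epsilon_2|\le C\mathcal E.
\end{equation}

We now fix $\kappa\in(0,\frac12]$ and $\rho_0$ so small that $\rho_0^2\le\lambda/16$, that $|\epsilon_1|\le\min\{\lambda,a\}/8$ while $X\in D_{\rho_0}$, and that $|\epsilon_2|\le\lambda/4$ whenever $X,X'\in D_{\rho_0}$ and
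\begin{equation}\label{eq:adm}
0<|\xi|\le\kappa R,\qquad R^3|\chi|\le\kappa|\xi|.
\end{equation}
For $\alpha\in[a/2,1]$ the drift of $R^\alpha$ in the clock $s$ is $(\alpha^2/2+\alpha\epsilon_1)R^\alpha\ge\alpha^2R^\alpha/4$. So if $\tau$ is a bounded stopping time with $X\in D_{\rho_0}$ and $R\le\varrho$ on $[0,\tau]$, then localization gives
\begin{equation}\label{eq:occ}
\E\int_0^\tau R^\alpha_t\,ds_t\le4\alpha^{-2}\varrho^\alpha .
\end{equation}

The next lemma says that $|\xi|$ is unlikely to fall far below a barrier $M$ which grows at a rate well below $\lambda$. The point is that the bound does not depend on the elapsed clock time.

\begin{lemma}[Barrier estimate]\label{lem:barrier}
There exists $C_1$, depending only on $\lambda$, $u$ and $a$, with the following property. Let $\alpha\in\{a/2,a\}$, $\varrho\in(0,\rho_0]$, $\iota\in\{0,1\}$, let $\tau$ be a bounded stopping time, and assume that $X,X'\in D_{\rho_0}$, $R\le\varrho$ and $\xi\ne0$ on $[0,\tau]$. Let $M$ be a positive continuous semimartingale on $[0,\tau]$ with
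\[
M_0=|\xi_0|,\qquad d\log M=\mu\,ds+\iota\,d\beta^1,
\]
and assume that $\mu\le\lambda/8$ and~\eqref{eq:adm} hold at all times in $[0,\tau]$ at which $|\xi|\le M$. Then
\[
\E\big[R_\tau^\alpha\,(M_\tau/|\xi_\tau|)^a\big]\le C_1\varrho^\alpha.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:barrier}]
Let $H\colon\R\to[1,\infty)$ be smooth and non-decreasing, with $H=1$ on $(-\infty,0]$ and $H(t)=e^{at}$ for $t\ge1$. Put
\[
\Delta=\log M-U,\qquad V=R^\alpha H(\Delta).
\]
Since $u\ge0$, we have $\Delta_0\le0$ and $V_0\le\varrho^\alpha$. We estimate the drift of $V$ in the clock $s$.

On $\{\Delta\le0\}$ the derivatives of $H$ vanish, so the drift is $(\alpha^2/2+\alpha\epsilon_1)R^\alpha\le CR^\alpha$. On $\{\Delta>0\}$ we have $|\xi|\le M$. Hence~\eqref{eq:U} applies with $|\epsilon_2|\le\lambda/4$, and the drift is
\[
R^\alpha\Big[\big(\tfrac{\alpha^2}2+\alpha\epsilon_1\big)H(\Delta)+(\mu-\lambda-\epsilon_2+\alpha\iota)H'(\Delta)+\tfrac12\big(\iota+u'(\varphi)^2\big)H''(\Delta)\Big].
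\]
For $0<\Delta\le1$ this is at most $CR^\alpha$, because $H'\ge0$ and $\mu\le\lambda/8$. For $\Delta>1$ it equals
\[
V\Big[\alpha\epsilon_1+a(\mu-\lambda-\epsilon_2)+\tfrac12(\alpha+a\iota)^2+\tfrac12a^2u'(\varphi)^2\Big]
\le V\Big[-\tfrac{a\lambda}2+\tfrac{a^2}2\big(4+\|u'\|_\infty^2\big)\Big]\le0.
\]
Localization, Fatou's lemma and~\eqref{eq:occ} now give $\E[V_\tau]\le C\varrho^\alpha$. Finally, $H(t)\ge e^{a(t-1)}$ for all $t$, so $V\ge e^{-a(1+\|u\|_\infty)}R^\alpha(M/|\xi|)^a$.
\end{proof}

We first apply this with the barrier $\kappa R$. The result is that two solutions which are separated on the scale of $R$ end up macroscopically separated, however small $R$ is at the start.

\begin{lemma}\label{lem:stay}
There exist $\rho\in(0,\rho_0]$, $\theta\in(0,\min\{1,T/4\}]$ and $\eta>0$ such that for all $X_0,X'_0\in O\cap D_{\rho/2}$ with $|\xi_0|=\kappa R_0$ and all $t\in[\theta,3\theta]$,
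\[
\P\big(|X'_t-X_t|\ge2\eta\big)\ge\tfrac12.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:stay}]
Choose $\rho\le\min\{\rho_0,\kappa/2\}$ with $C_1(\rho/\kappa)^a\le1/8$. Let $\tau_1$ be the first time at which $|\xi|\le R^2$, let $\tau_2$ be the first time at which $X$ or $X'$ hits the boundary of $D_\rho$, and let $\tau=\min\{\tau_1,\tau_2,3\theta\}$. On $[0,\tau]$ we have
\[
R^3|\chi|\le2\rho^2R^2\le\kappa|\xi|.
\]
By~\eqref{eq:logR}, Lemma~\ref{lem:barrier} therefore applies with $M=\kappa R$, $\iota=1$, $\alpha=a$ and $\varrho=\rho$. On $\{\tau=\tau_1\}$ we have $R_\tau^a(M_\tau/|\xi_\tau|)^a=\kappa^a$. Hence $\P(\tau=\tau_1)\le1/8$.

By Lemma~\ref{lem:basic}(ii) we have $\P(\tau_2\le3\theta)\le C\theta/\rho^2$, and we choose $\theta$ so that this is at most $1/8$. By Lemma~\ref{lem:basic}(i) we have $\P(R_t^2\le4\eta)\le C\eta/\theta$ for $t\ge\theta$, and we choose $\eta$ so that this is at most $1/8$. Outside these three events $\tau_1>3\theta$, and so $\sqrt2\,|X_t'-X_t|\ge|\xi_t|\ge R_t^2\ge4\eta$.
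\end{proof}

From now on $\rho$, $\theta$ and $\eta$ are fixed. For $r\in(0,\rho/2]$ consider the compact set
\[
E_r=\big\{r/4\le|z|\le r/2,\ |y-y_*|\le\rho/16\big\}\subseteq O.
\]
The following proposition is the central estimate of this article. Its proof uses a second barrier, which grows exponentially in the clock and dominates the perturbation of all other coordinates.

\begin{prop}[Amplification of small perturbations]\label{prop:sep}
There exists $r_0>0$ such that for every $r\in(0,r_0]$ there is $c>0$ with the following property. If
\begin{equation}\label{eq:seed}
X_0\in E_r,\qquad0<|\xi_0|\le\kappa r/8,\qquad|\chi_0|\le|\xi_0|,
\end{equation}
then for all $t\in[2\theta,3\theta]$,
\[
\P\big(|X'_t-X_t|\ge2\eta\big)\ge\frac c{\sqrt{\log(1/|\xi_0|)}}.
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
Define $M$, $\psi$ and $\ell$ by
\[
dM=\tfrac\lambda{16}M\,ds+|\xi|\,dt,\quad M_0=|\xi_0|,\qquad
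\psi_t=1-\frac t\theta-\frac{16|Y_t-y_*|^2}{\rho^2},\qquad\ell_t=\log\frac r{R_t}.
\]
Let $\tau$ be the first time at which one of the following equalities holds:
\[
\text{(a) }|\xi|=\kappa R,\qquad\text{(b) }|\xi|=RM,\qquad\text{(c) }R=r,\qquad\text{(d) }\psi=0.
\]
Then $0<\tau\le\theta$, and on $[0,\tau]$ we have
\begin{equation}\label{eq:during}
0<RM\le|\xi|\le\kappa R,\qquad R\le r,\qquad0\le\psi\le1,\qquad|Y-y_*|\le\rho/4.
\end{equation}
Let $A$ be the event that (a) holds at time $\tau$. In the first two steps the constants $C$ do not depend on $r$.

\textbf{Step 1: the barrier.} Up to time $\tau$, and as long as $X'\in D_{\rho_0}$, the Lipschitz continuity of $G$, Gronwall's inequality and~\eqref{eq:seed} give
\[
|\chi_t|\le C\Big(|\xi_0|+\int_0^t|\xi_{t'}|\,dt'\Big)\le C\min\{M_t,r\}.
\]
For small $r_0$ it follows that $X,X'\in D_{\rho/2}$ on $[0,\tau]$, and that
\[
R^3|\chi|\le Cr^2RM\le Cr^2|\xi|\le\kappa|\xi|.
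\]
So~\eqref{eq:adm} holds on $[0,\tau]$. Moreover $d\log M=\mu\,ds$, where $\mu=\lambda/16+R^2|\xi|/M$ is at most $\lambda/8$ whenever $|\xi|\le M$. We apply Lemma~\ref{lem:barrier} with $\iota=0$, $\alpha=a/2$ and $\varrho=r$. If (b) holds at time $\tau$, then $R_\tau^{a/2}(M_\tau/|\xi_\tau|)^a=R_\tau^{-a/2}\ge\frac a2\ell_\tau$. Hence
\begin{equation}\label{eq:fail}
\E\big[\ell_\tau\mathbf 1_{\{|\xi_\tau|=R_\tau M_\tau\}}\big]\le Cr^{a/2}.
\end{equation}
In addition,~\eqref{eq:during} gives $|\xi_0|e^{\lambda s_\tau/16}\le M_\tau\le\kappa$. Thus
\begin{equation}\label{eq:S}
s_\tau\le S:=\tfrac{16}\lambda\log(1/|\xi_0|).
\end{equation}

\textbf{Step 2: a first moment.} By~\eqref{eq:logR} we have $d\ell=O(1)\,dt-d\beta^1$ on $[0,\tau]$. The process $\psi$ has bounded drift and diffusion coefficients in the time $t$. Hence the drift of $\ell\psi$ is bounded in absolute value by
\[
C(1+\ell+R^{-1})\,dt\le CR^{-1}dt=CR\,ds.
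\]
By~\eqref{eq:S} and Doob's inequality, $\sup_{t\le\tau}\ell_t$ is square integrable, and the local martingale part of $\ell\psi$, stopped at $\tau$, is a true martingale. Using~\eqref{eq:occ} with $\alpha=1$ we get
\[
\E[\ell_\tau\psi_\tau]\ge\ell_0\psi_0-Cr\ge\tfrac{15}{16}\log2-Cr.
\]
If (c) or (d) holds at time $\tau$, then $\ell_\tau\psi_\tau=0$. Since $\psi\le1$ and $\frac{15}{16}\log2>\frac12$, inequality~\eqref{eq:fail} shows for small $r_0$ that
\begin{equation}\label{eq:first}
\E[\ell_\tau\mathbf 1_A]\ge\tfrac12.
\end{equation}

\textbf{Step 3: a second moment.} From now on constants may depend on $r$. We have $s_\tau\le\int_0^TQ(X_t)\,dt$. Therefore~\eqref{eq:S} and Lemma~\ref{lem:basic}(iii) with $\mathcal K=E_r$ give
\[
\E[\ell_\tau^2]\le C\big(1+\E[s_\tau]\big)=C\Big(1+\int_0^S\P(s_\tau>L)\,dL\Big)\le C\sqrt S.
\]
In the last inequality we used that $S\ge\frac{16}\lambda\log8$. By~\eqref{eq:first} and the Cauchy--Schwarz inequality, $\P(A)\ge c/\sqrt S$. On $A$ the pair $(X_\tau,X_\tau')$ satisfies the hypotheses of Lemma~\ref{lem:stay}, and $t-\tau\in[\theta,3\theta]$. The strong Markov property now gives $\P(|X'_t-X_t|\ge2\eta)\ge\P(A)/2$.
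\end{proof}

It remains to create a perturbation of the form~\eqref{eq:seed}. We do this once through the initial value, and once through a change of the noise which a given method does not detect.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $x\in O$ and $q\in\N$. Then there exist $c,\eps_0>0$ such that for all $\eps\in(0,\eps_0]$, $N\ge2$ and $\widehat X\in\mathbb A_{N,q}$,
\[
\sup_{|x'-x|\le\eps}\P\big(|X^{x'}_T-X^x_T|\ge\eta\big)\ge\frac c{\sqrt{\log(1/\eps)}},\qquad
\P\big(|X^x_T-\widehat X|\ge\eta\big)\ge\frac c{\sqrt{\log N}}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $J=2q+1$ and $T_0=T-3\theta\ge T/4$, and let $\mathcal C$ be the open cone $\{|y|<|z|\}$. For $r\le r_0$ let $x_*=(3r/8,y_*)$, an interior point of $E_r$. The $k$-th derivative of $K$ in the real direction has modulus $k!\,|z|^{-k-1}$, whereas the derivatives of $F$ and $G$ are bounded on $D_{\rho_0}$. So we can fix $r$ such that
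\begin{equation}\label{eq:cone}
\partial_{e_*}^{J-2}b(x_*)\in\mathcal C.
\end{equation}

\textbf{Perturbation of the initial value.} The set $O$ is connected, so there is a smooth path $g\colon[0,T_0]\to O$ from $x$ to $x_*$. Let $\zeta$ solve $\dot\zeta_t=b'(g_t)\zeta_t$ with $\zeta_{T_0}=e_*$. For every $\delta>0$ the event
\[
\Omega_\delta=\Big\{\sup_{t\le T_0}|X^x_t-g_t|\le\delta\Big\}
\]
has positive probability. Indeed, by Gronwall's inequality it contains the event that $\sigma W$ is uniformly close enough to the path $g_t-x-\int_0^tb(g_s)\,ds$. On $\Omega_\delta$, and for small $\delta$ and $\eps$, the process $(X^{x+\eps\zeta_0}-X^x)/\eps$ solves a linear equation whose coefficient matrix is within $C(\delta+\eps)$ of $b'(g_t)$. Its value at time $T_0$ is therefore within $C(\delta+\eps)$ of $e_*$.

Fix a small $\delta$. Then for all small $\eps$, on $\Omega_\delta$, the pair $(X^x_{T_0},X^{x+\eps\zeta_0}_{T_0})$ satisfies~\eqref{eq:seed} with $|\xi|\ge\eps/2$. The Markov property and Proposition~\ref{prop:sep} give
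\[
\P\big(|X^{x+\eps\zeta_0}_T-X^x_T|\ge2\eta\big)\ge\frac{c\,\P(\Omega_\delta)}{\sqrt{\log(2/\eps)}}.
\]
Replacing $\eps$ by $\eps/|\zeta_0|$ proves the first assertion.

\textbf{Perturbation of the noise.} The classes $\mathbb A_{N,q}$ increase with $N$, so we may assume that $N$ is large. Let $h=\theta/N^2$ and $T_k=T_0+kh$. The $N^2$ intervals $(T_k,T_{k+1})$, $0\le k<N^2$, are disjoint, and the expected number of evaluations is at most $N$. Hence there is a deterministic $k$ such that
\begin{equation}\label{eq:blind}
\P\big(\text{the method evaluates $\mathbf I^q$ in }(T_k,T_{k+1})\big)\le1/N.
\end{equation}

Let $(w,w')$ be the pair of Brownian motions from Proposition~\ref{prop:resample}. We realize $W$ and a second Brownian motion $W'$ as follows. On $[T_k,T_{k+1}]$ their increments are those of $\sqrt h\,w((\cdot-T_k)/h)$ and $\sqrt h\,w'((\cdot-T_k)/h)$, respectively. Outside this interval they have the same increments. These increments, the pair $(w,w')$, and the random seed are independent. Let $X,X'$ be the solutions starting from $x$ and driven by $W,W'$. Let $\widehat X,\widehat X'$ be the corresponding outputs, computed with the same seed. Then $(X_T,\widehat X)$ and $(X_T',\widehat X')$ have the same law.

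Words of length at most $q$ have weight less than $J$ in the sense of the appendix. So $W$ and $W'$ have the same iterated integrals of length at most $q$ over $[T_k,T_{k+1}]$. By Chen's identity, almost surely their processes $\mathbf I^q$ agree at all times outside $(T_k,T_{k+1})$. If the run on $W$ makes no evaluation in this interval, the two runs are identical. Thus~\eqref{eq:blind} gives
\begin{equation}\label{eq:triangle}
\P\big(|X'_T-X_T|\ge2\eta\big)\le2\,\P\big(|X_T-\widehat X|\ge\eta\big)+1/N.
\end{equation}

By Lemma~\ref{lem:basic}(i), the probability that $X_{T_k}=X'_{T_k}$ lies in any given ball around $x_*$ is bounded below, uniformly in $k$ and $N$. By~\eqref{eq:cone} we can apply Proposition~\ref{prop:resample}, with the interior of $E_r$ as the neighbourhood. Hence, with probability at least $c$,
\[
X_{T_{k+1}}\in E_r,\qquad X'_{T_{k+1}}-X_{T_{k+1}}\in\mathcal C,\qquad ch^{J/2}\le|X'_{T_{k+1}}-X_{T_{k+1}}|\le Ch^{J/2}.
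\]
For large $N$ the pair at time $T_{k+1}$ then satisfies~\eqref{eq:seed}, with $\log(1/|\xi|)\le C\log N$. After this time both solutions are driven by the same increments, which are independent of the past. Moreover $T-T_{k+1}\in[2\theta,3\theta]$. Proposition~\ref{prop:sep} therefore bounds the left-hand side of~\eqref{eq:triangle} from below by $c/\sqrt{\log N}$, where $c$ does not depend on the method. This proves the second assertion.
\end{proof}

\appendix
\section{Resampling a Brownian motion given its iterated integrals}

In this appendix we construct two Brownian motions which have the same iterated integrals up to a given order and drive the solution to different points. Let $d=2n$ and $J\ge3$. The \emph{weight} $\|\alpha\|$ of a word $\alpha$ over $\{0,\dots,d\}$ is its length plus its number of zeros. Let $\mathcal T$ be the algebra of non-commutative polynomials in $\mathsf e_0,\dots,\mathsf e_d$, in which all monomials $\mathsf e_\alpha$ with $\|\alpha\|>J$ are set to zero. For a $d$-dimensional Brownian motion $w$ let $S_t(w)=\sum_{\|\alpha\|\le J}S^\alpha_t(w)\mathsf e_\alpha$ solve
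\[
dS=S\Big(\mathsf e_0\,dt+\sum_{i=1}^d\mathsf e_i\circ dw^i\Big),\qquad S_0=1.
\]
The coefficients $S_t^\alpha(w)$ are the iterated Stratonovich integrals of $(t,w_t)$. Let $\mathfrak h\subseteq\mathcal T$ be the smallest Lie algebra which contains $\mathsf e_1,\dots,\mathsf e_d$ and is invariant under $[\mathsf e_0,\cdot\,]$. It is nilpotent and graded by weight. Let $\mathfrak h_J$ be its part of weight $J$.

\begin{lemma}\label{lem:sig}
There exist standard Brownian motions $w,w'$ on $[0,1]$, defined on one probability space, such that $\Lambda=S_1(w')-S_1(w)$ lies in $\mathfrak h_J$ almost surely, and $\P(\Lambda\in\mathcal D)>0$ for every non-empty open cone $\mathcal D\subseteq\mathfrak h_J$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sig}]
The process $\widetilde S_t=\exp(-t\mathsf e_0)S_t(w)$ solves a Stratonovich equation on the Lie group $\exp\mathfrak h$. Its drift is $A_0(g)=g\mathsf e_0-\mathsf e_0g$, and its diffusion fields are $A_{\mathsf e_i}$, $1\le i\le d$, where $A_l(g)=gl$ for $l\in\mathfrak h$. We have $[A_l,A_{l'}]=A_{[l,l']}$ and $[A_0,A_l]=A_{[\mathsf e_0,l]}$. So the diffusion fields and their iterated brackets with each other and with the drift span every tangent space. By H\"ormander's theorem (see~\cite[Section 2.3]{Nualart}), applied in exponential coordinates after cutting off the fields outside arbitrarily large balls, $\log\widetilde S_1$ has a Lebesgue density on $\mathfrak h$.

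Write $\log\widetilde S_1=l_<+l_J$, where $l_J\in\mathfrak h_J$ and $l_<$ has weights less than $J$. Let $w$ and $w'$ be Brownian motions with the same $l_<$ which are conditionally independent given $l_<$. The product of an element of weight $J$ with an element of positive weight vanishes. Hence $S_1(w)=\exp(\mathsf e_0)\exp(l_<)+l_J$, and $\Lambda=l_J'-l_J$. Given $l_<$, the variables $l_J$ and $l'_J$ are independent with a common density $f$. The conditional density of $\Lambda$ is then at least
\[
l\mapsto\int_{\mathfrak h_J}\min\{f(m),1\}\min\{f(m+l),1\}\,dm.
\]
This function is continuous and positive at $0$. A non-empty open cone meets every neighbourhood of $0$ in a set of positive measure, which proves the lemma.
\end{proof}

The last proposition translates Lemma~\ref{lem:sig} into a statement on solutions of~\eqref{eq:SDE}.

\begin{prop}\label{prop:resample}
Let $w,w'$ be as in Lemma~\ref{lem:sig}, so that $S^\alpha_1(w)=S^\alpha_1(w')$ whenever $\|\alpha\|<J$. Let $x_*\in O$, $e_*\in\R^d$, let $\mathcal U\subseteq O$ be an open neighbourhood of $x_*$, and let $\mathcal C\subseteq\R^d\setminus\{0\}$ be an open cone which contains $\partial_{e_*}^{J-2}b(x_*)$. Then there exist $c,C,\delta>0$ such that the following holds for all $h\in(0,\delta]$ and all $v$ with $|v-x_*|\le\delta$. With probability at least $c$, the solutions $X,X'$ on $[0,h]$ which start at $v$ and are driven by $\sqrt h\,w(\cdot/h)$ and $\sqrt h\,w'(\cdot/h)$ stay in $\mathcal U$ and satisfy
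\[
X'_h-X_h\in\mathcal C,\qquad ch^{J/2}\le|X'_h-X_h|\le Ch^{J/2}.
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:resample}]
Let $V_0$ be a smooth compactly supported vector field which equals $b$ on a ball around $x_*$ contained in $\mathcal U$. As $\delta\to0$, the probability that one of the two solutions leaves this ball tends to zero. It therefore suffices to prove the displayed assertions for the drift $V_0$, with $c$ and $C$ independent of small $\delta$.

We regard $V_0$ and $V_i=\sigma\partial_i$, $1\le i\le d$, as differential operators. For $l=\sum_\alpha l_\alpha\mathsf e_\alpha\in\mathcal T$ put $\mathcal V_l=\sum_\alpha l_\alpha V_{\alpha_1}\cdots V_{\alpha_k}\mathrm{Id}$, where $k$ is the length of $\alpha$. The stochastic Taylor formula (see~\cite[Chapter 5]{KP}) and Brownian scaling give
\[
\sup_v\Big\|X_h-\sum_{\|\alpha\|\le J}h^{\|\alpha\|/2}S_1^\alpha(w)\,\mathcal V_{\mathsf e_\alpha}(v)\Big\|_{L^2(\P)}\le Ch^{(J+1)/2},\qquad h\le1.
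\]
The same holds for $X'$ and $w'$. Subtracting the two expansions yields
\begin{equation}\label{eq:Taylor}
\sup_v\big\|h^{-J/2}(X'_h-X_h)-\mathcal V_\Lambda(v)\big\|_{L^2(\P)}\le C\sqrt h.
\end{equation}
Let $\mathsf e=\sigma^{-1}\sum_{i=1}^d(e_*)_i\,\mathsf e_i$, and let $l=[\mathsf e,[\mathsf e,\dots[\mathsf e,\mathsf e_0]\dots]]$ with $J-2$ copies of $\mathsf e$. Then $l\in\mathfrak h_J$ and $\mathcal V_l=\partial_{e_*}^{J-2}V_0$. So the open cone $\{l'\in\mathfrak h_J\colon\mathcal V_{l'}(x_*)\in\mathcal C\}$ is non-empty. By Lemma~\ref{lem:sig} it contains a compact set $\mathcal K$ with $\P(\Lambda\in\mathcal K)>0$.

The set $\{\mathcal V_{l'}(x_*)\colon l'\in\mathcal K\}$ has a compact neighbourhood $\mathcal K'\subseteq\mathcal C$. The map $v\mapsto\mathcal V_{l'}(v)$ is continuous, uniformly in $l'\in\mathcal K$. This,~\eqref{eq:Taylor} and Chebyshev's inequality show for all small $\delta$ that
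\[
\P\big(h^{-J/2}(X'_h-X_h)\in\mathcal K'\big)\ge\tfrac12\P(\Lambda\in\mathcal K).
\]
Since $\mathcal K'$ is compact and $0\notin\mathcal K'$, the assertion follows.
\end{proof}

\end{document}
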